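\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tO}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\look}[1]{({?}{=}\,#1)}
\title{What Would Fast Regular Expression Matching Solve?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular expression of size $m$ can be matched against a text of length $n$ in $O(mn)$ time, and only logarithmic factors have been saved on this bound. Backurs and Indyk explained the barrier by reductions from the Strong Exponential Time Hypothesis, which has since been refuted. Their reductions, like later ones, start from exhaustive search. They do not say whether a faster matching algorithm would speed up other dynamic programs.

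We prove two completeness theorems that need no hypothesis. First, plain regular expression matching has the same time exponent as the simulation of arbitrary nondeterministic automata of small treewidth. Expressions of depth $3d+1$ already attain this exponent up to an additive $2/(d+1)$. As a consequence, a strongly sub-quadratic matching algorithm would give one for the discrete Fr\'echet distance in the plane.

Second, with the lookahead operator of practical pattern languages, matching still takes $O(mn)$ time but becomes hard for \emph{every} local dynamic program on a grid. A strongly sub-quadratic algorithm would then carry over, with the same exponent, to edit distance, longest common subsequence, dynamic time warping and all one-dimensional cellular automata. It would also give an exponential speedup for the satisfiability of unrestricted circuits. For expressions with small lookahead bodies, matching is equivalent to this class of dynamic programs.
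\end{abstract}

\section{Introduction}

A regular expression is built from letters by concatenation ``$\cdot$'', OR ``$|$'', Kleene star ``$*$'' and Kleene plus ``$+$''. Given an expression $p$ of size $m$ and a text $t$ of length $n$, the \emph{membership} problem asks whether $p$ generates $t$. The \emph{pattern matching} problem asks whether it generates a substring of $t$. Perl, Python, Java and JavaScript also offer the \emph{lookahead} $\look{q}$, which tests whether a match of $q$ starts at the current position without consuming any text.

Thompson's algorithm~\cite{Tho} solves both problems in $O(mn)$ time. The same bound holds with lookaheads~\cite{MC,BP}. All known improvements for general expressions are polylogarithmic~\cite{Mye,BT,BG}.

Backurs and Indyk~\cite{BI} classified the homogeneous expressions of depth two and three. They showed that many types require essentially quadratic time under the Strong Exponential Time Hypothesis (SETH). That hypothesis was refuted in 2026~\cite{OAI,Ant,Gas}. Their lower bounds survive under the Orthogonal Vectors conjecture, and others follow from hypotheses on formula satisfiability~\cite{AB,Sch}. But these reductions share a limitation. Each encodes a search through quadratically many \emph{independent} tests, whereas the entries of a dynamic programming table depend on one another. Thus regular expression matching, Fr\'echet distance~\cite{Bri} and edit distance~\cite{AHVW} are all at least as hard as such a search. To our knowledge, no reduction from either of the last two problems to the first was known. Nor was it known whether bounded depth captures the difficulty of general expressions.

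\paragraph{Results}
Write $N=n+m$. The \emph{exponent} of a problem is the infimum of all $c\ge1$ for which it can be solved in $O(N^c)$ time. If the problem has a parameter $k$, we allow time $N^c\,\poly(k)$. Our reductions are deterministic, so the results hold for deterministic and for randomized algorithms.

\begin{theorem}\label{plain}
Let $e$ be the exponent of membership for plain regular expressions.
\begin{enumerate}
\item The following problems have exponent exactly $e$: pattern matching; acceptance by a nondeterministic automaton, parameterized by its treewidth; and membership with up to $k$ edits, parameterized by $k$.
\item For every fixed $d\ge1$, membership and pattern matching for the homogeneous type ``$(\cdot{*}|)^d\,\cdot$'', of depth $3d+1$, have exponent between $\frac{d}{d+1}\,e$ and $e$.
\item The discrete Fr\'echet distance in the Euclidean plane has exponent at most $e$.
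\end{enumerate}
\end{theorem}

So general expressions can be matched in strongly sub-quadratic time if and only if one saving in the exponent works for all fixed depths. A large saving at a single depth also suffices. For example, $O(N^{1.49})$ time at depth ten would give $O(N^{1.99})$ time for all expressions and for the Fr\'echet distance.

The second theorem concerns \emph{grid programs}. These are dynamic programs in which each table entry is an arbitrary efficiently computable function of its left and upper neighbours. The \emph{width} of an expression bounds the size of each lookahead body, not counting the lookaheads nested in it. Section~\ref{prelim} has the definitions.

\begin{theorem}\label{look}
Let $e'$ be the exponent of membership for expressions with lookaheads, parameterized by width. Every grid program, and the prediction problem of every one-dimensional cellular automaton, has exponent at most $e'$. Some grid program and some cellular automaton have exponent exactly $e'$. The exponent $e'$ is already attained by expressions of constant width over a binary alphabet.
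\end{theorem}

\begin{corollary}\label{cons}
Suppose that membership for expressions with lookaheads takes $O(N^{2-\epsilon})$ time, where $0<\epsilon\le1$. Then:
\begin{enumerate}
\item Edit distance, longest common subsequence, alignment with affine gap costs and dynamic time warping, on inputs with $O(\log N)$-bit numbers, take $\tO(N^{2-\epsilon})$ time.
\item Satisfiability of any circuit with $\nu$ inputs and $s$ gates can be decided in $2^{(1-\epsilon/2)\nu}\,\poly(s,\nu)$ time.
\end{enumerate}
Even a running time of $N^2/\log^{\omega(1)}N$ would imply $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.
\end{corollary}

Table~\ref{tab} lists the reductions. They do not decide whether $e$ or $e'$ equals $2$. We also do not know whether edit distance reduces to \emph{plain} expressions, or whether some fixed depth has exponent exactly $e$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
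\hline
From & To & Size overhead & Section\\
\hline
automata of treewidth $\tau$ & type ``$(\cdot{*}|)^d\,\cdot$'' & $m^{1/d}\,\poly(d,\tau,\log N)$ & \ref{s:tw}\\
automata of treewidth $\tau$ & plain expressions & $\poly(\tau,\log N)$ & \ref{s:tw}\\
discrete Fr\'echet distance & plain expressions & $\poly(\log N)$ & \ref{s:fr}\\
\hline
cellular automata & lookaheads of width $O(1)$ & $O(1)$ & \ref{s:ca}\\
grid programs, cell time $\sigma$ & cellular automata & $\poly(\sigma)$ & \ref{s:grid}\\
lookaheads of width $w$ & one grid program & $\poly(w,\log N)$ & \ref{s:back}\\
\hline
\end{tabular}
\caption{The reductions of this paper.}\label{tab}
\end{table}

\paragraph{Our techniques}
A derivation remembers only its place in the pattern and its place in the text. We give it more memory by inserting a fixed string, the \emph{ruler}, between consecutive text letters. Its position inside the ruler then stores a small value, which survives the passage through a star.

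For Theorem~\ref{plain} we cut the automaton recursively along separators, in $d$ levels, and give each piece its own star. The current star tells us which piece we are in. The ruler only has to distinguish the separator states of that piece and of the pieces enclosing it, about $m^{1/d}$ states in all. Different pieces reuse the same ruler positions, so a state must never be carried out of its own piece. We prevent this by making the derivation read a guard letter whenever it leaves a star. The ruler offers that letter only to states that belong to an enclosing piece.

For Theorem~\ref{look} we describe row $s+1$ of a cellular automaton by three calls to an expression for row $s$. Writing that expression three times would give exponential size. We write it once, as a lookahead inside a star. The ruler position holds both the argument of the call and the place to resume afterwards.

\paragraph{Related work}
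Storing a state as an offset in the text is the idea behind the reductions to Word Break by Bringmann, Gr{\o}nlund and Larsen~\cite{BGL} and by Bringmann, Gr{\o}nlund, K\"unnemann and Larsen~\cite{BGKL}. Our construction for $d=1$ is essentially the latter reduction, which lengthens the text by a factor equal to the number of states. The nesting and the guards remove this loss. The paper~\cite{BGL} also extends the classification of~\cite{BI} for membership to all depths. Word Break and dense automata have recently received polynomial speedups~\cite{WB,Jin}.

Gruber and Holzer~\cite{GH} use separators to convert an automaton into an \emph{equivalent} expression. For treewidth $\tau$ this gives size $m^{O(\tau)}$, which is too large here. Moreover, equivalent expressions of bounded depth need not exist~\cite{Egg}. We avoid both obstacles by rewriting the text.

Orthogonal Vectors is complete for first-order properties~\cite{GIKW}. Chen, Goldwasser, Lyu, Rothblum and Rubinstein~\cite{CGLRR} prove equivalences for finding a good pair among many \emph{short} strings or expressions, whereas our instances have one long expression and one long text. Lower bounds for intersection, complement and backreferences appear in~\cite{NNT}. The layout in Section~\ref{s:grid} is the classical systolic one~\cite{LL}.

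\section{Preliminaries}\label{prelim}

\paragraph{Regular expressions}
An expression is a tree with letters at the leaves and operators at the internal nodes. Concatenation and OR nodes may have any positive number of children. The size $|p|$ is the number of nodes. Following~\cite{BI}, an expression has \emph{type} $o_1\ldots o_k$ if it has at most $k$ levels of operators and every operator on level $i$ is $o_i$. Leaves may occur on any level. For a set $\Gamma$ of letters, $[\Gamma]$ denotes their OR.

\paragraph{Lookaheads}
Positions in $t$ are the gaps $0,\ldots,n$ around its letters. The expression $\look{q}$ matches from position $i$ to the same position if $q$ matches from $i$ to some position $j\ge i$. It has no other matches. We call $q$ its \emph{body}. We never use negative lookaheads. The \emph{width} of $p$ is the largest size of $p$ or of a body in $p$, where each lookahead inside the measured expression counts as one leaf.

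\paragraph{Automata}
Automata are nondeterministic, may have $\varepsilon$-transitions, and have one initial state $q_0$ and one accepting state $q_f$. The size is the number of states plus the number of transitions. The treewidth is that of the underlying undirected graph. We use three known facts.
\begin{itemize}
\item Thompson's automaton for $p$ has size $O(|p|)$ and treewidth $O(1)$.
\item A graph of treewidth $\tau$ has a set of at most $\tau+1$ vertices whose removal leaves components with at most half of the vertices each. Such a \emph{separator} can be read off a tree decomposition.
\item For a graph of size $m$ and treewidth $\tau$, a decomposition of width $O(\tau^2)$ can be found in $\poly(\tau)\,m\log m$ time~\cite{FLSPW}.
\end{itemize}

\paragraph{Fr\'echet Distance problem}
We are given points $x_1,\ldots,x_m$ and $y_1,\ldots,y_n$ in the plane, with $O(\log N)$-bit integer coordinates. A \emph{coupling} is a path from $(1,1)$ to $(m,n)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. The discrete Fr\'echet distance is the minimum, over all couplings, of the largest $\|x_i-y_j\|$ on the path.

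\paragraph{Prediction problem}
A cellular automaton consists of a finite set $\Gamma$, a rule $f:\Gamma^3\to\Gamma$ and a nonempty set $F\subseteq\Gamma$, all fixed. The input is a row $c^0\in\Gamma^{2T+1}$. For $0\le s<T$ put
\[
c^{s+1}_i=f(c^s_i,c^s_{i+1},c^s_{i+2}),\qquad 1\le i\le 2(T-s)-1 .
\]
The task is to decide whether $c^T_1\in F$. Here $N=2T+1$.

\paragraph{Grid programs}
A grid program is a fixed Turing machine $M$ that maps pairs of binary strings to pairs of binary strings. An instance consists of row strings $h_{1,0},\ldots,h_{n,0}$, column strings $v_{0,1},\ldots,v_{0,m}$, and a parameter $\sigma$ called the \emph{cell time}. Define
\[
(h_{i,j},v_{i,j})=M(h_{i,j-1},v_{i-1,j}).
\]
We are promised that all these strings have length at most $\sigma$ and that each call to $M$ takes at most $\sigma$ steps. The answer is the first bit of $h_{n,m}$.

\paragraph{Notation}
We work on a word RAM with $O(\log N)$-bit letters. We write $[k]=\{1,\ldots,k\}$ and use $\bigodot$ for iterated concatenation. The notation $\tO$ hides polylogarithmic factors.

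\paragraph{Simplifying assumptions}
We assume $m\ge2$ and $\tau\ge1$. It suffices to construct membership instances, over any alphabet, for the following reasons.
\begin{enumerate}
\item Membership of $t$ in $p$ is equivalent to pattern matching of $\$p\$$ in $\$t\$$, for a new letter $\$$. This preserves any type that begins with a concatenation. Conversely, pattern matching is membership for $[\Sigma]^*p[\Sigma]^*$, where $\Sigma$ is the set of letters of $t$.
\item In a membership instance we may replace the letters by binary codewords of equal length. Every subexpression, including a lookahead, is then entered at a codeword boundary, so the answer does not change.
\end{enumerate}

\section{Reductions for plain expressions}

\subsection{Hardness for type ``$(\cdot{*}|)^d\,\cdot$''}\label{s:tw}

\begin{theorem}\label{tw}
Let $A$ be an automaton of size $m$, given with a tree decomposition of width $\tau$ that has $O(m)$ bags. Let $t$ be a text of length $n\ge1$ and let $d\ge1$. We can construct an expression $p$ of type ``$(\cdot{*}|)^d\,\cdot$'' and a text $t'$ such that $p$ generates $t'$ if and only if $A$ accepts $t$. Their sizes are
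\[
|p|=O(m^{1+1/d}d^2\tau^2\log^2m),\qquad |t'|=O(n\,m^{1/d}d^2\tau\log m),
\]
and the construction takes $O(|p|+|t'|)+m\,\poly(\tau,\log m)$ time.
\end{theorem}

We first put the automaton into a convenient form. Every node of a tree counts as its own ancestor.

\begin{lemma}\label{normal}
In $m\,\poly(\tau,\log m)$ time we can compute an automaton $A'$ on the states of $A$, a rooted tree $H$ with $O(m)$ nodes and at most $d$ levels, and an \emph{owner} in $H$ for every state, such that:
\begin{enumerate}
\item $A'$ has $O(m\tau\log m)$ transitions and no $\varepsilon$-transitions. It uses one new letter $\lambda$, and it accepts $\hat t:=\lambda\lambda\,t_1\,\lambda\lambda\,t_2\cdots t_n\,\lambda\lambda$ if and only if $A$ accepts $t$.
\item For every transition of $A'$, the owner of one endpoint is an ancestor of the owner of the other.
\item The root owns $q_0$ and $q_f$, and every node owns at most $k=O(\tau m^{1/d}\log m)$ states.
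\end{enumerate}
\end{lemma}

\begin{proof}
Build a tree $H_0$ as follows. The root owns a separator of the graph of $A$, and its subtrees are built recursively from the remaining components. This tree has $O(m)$ nodes and $O(\log m)$ levels. Let $G_x$ be the subgraph induced by the states owned in the subtree of $x$. Every neighbour of $G_x$ outside $G_x$ is owned by a proper ancestor of $x$.

For each node $x$ and each state $h$ it owns, search forwards and backwards from $h$ along the $\varepsilon$-transitions of $G_x$. Add a transition $(u,\lambda,h)$ for every $u$ that reaches $h$, and $(h,\lambda,v)$ for every $v$ reached from $h$. This includes $(h,\lambda,h)$. Delete all $\varepsilon$-transitions and call the result $A'$. The graphs $G_x$ on one level are disjoint, so we spend $O(m\tau\log m)$ time and add at most that many transitions.

Every $\lambda$-transition stands for an $\varepsilon$-path. Conversely, take an $\varepsilon$-path from $u$ to $v$, possibly empty. Let $h$ be a state on it whose owner $x$ is closest to the root. The path cannot leave $G_x$, so $A'$ contains $(u,\lambda,h)$ and $(h,\lambda,v)$. This proves property~1. Property~2 holds for $H_0$ by construction.

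It remains to reduce the number of levels. Let the \emph{class} of $x$ be the least $j\in[d]$ such that $G_x$ has at least $m^{1-j/d}$ states. Classes do not decrease down the tree. Contract every maximal connected set of nodes of equal class. The resulting tree $H$ has at most $d$ levels and still satisfies property~2.

Consider a contracted set of class $j$. The graph of its top node has at most $m^{1-(j-1)/d}$ states. The graphs of its bottom nodes are disjoint and have at least $m^{1-j/d}$ states each. So the set has at most $m^{1/d}$ bottom nodes and $O(m^{1/d}\log m)$ nodes in total, each owning at most $\tau+1$ states. Finally, give $q_0$ and $q_f$ to the root. This preserves property~2 and establishes property~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tw}]
Apply Lemma~\ref{normal}. Let $\ell(x)\in[d]$ be the level of node $x$, with the root on level $1$. For a state $v$, let $\ell(v)$ be the level of its owner. Number the states owned by each node with distinct elements of $[k]$. The \emph{name} of $v$ is the pair consisting of $\ell(v)$ and its number. Let $C(x)$ be the set of states owned by ancestors of $x$. Distinct states of $C(x)$ have distinct names.

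We begin with the text. Take new letters $\#,g_2,\ldots,g_d$ and define the ruler
\[
U:=\bigodot_{(j,r)\in[d]\times[k]}\bigl(g_d\,g_{d-1}\cdots g_{j+1}\,\#\bigr).
\]
The factor with index $(j,r)$ is the \emph{cell} of the states named $(j,r)$. For $j=d$ it is just $\#$. Thus the cell of $v$ contains the guard $g_\ell$ exactly when $\ell>\ell(v)$. With $n'=|\hat t|=3n+2$, put
\[
t':=U\,\hat t_1\,U\,\hat t_2\cdots\hat t_{n'}\,U ,
\]
and number the copies of $U$ by $0,\ldots,n'$.

For a state $v$ and $\ell(v)\le\ell\le d$, define a position $\langle v,\ell\rangle$ in the cell of $v$. It lies just before $g_\ell$ if $\ell>\ell(v)$, and just before $\#$ if $\ell=\ell(v)$. Let $\pre(v,\ell)$ be the part of $U$ before $\langle v,\ell\rangle$. Let $\suf(v)$ be the part of $U$ after $\langle v,\ell(v)\rangle$.

Now we define the pattern. Assign each transition $(u,a,v)$ of $A'$ to the deeper of the owners of $u$ and $v$, say $x$. Then $u,v\in C(x)$. The \emph{step gadget} of the transition is the string
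\[
SG(u,a,v):=\suf(u)\;a\;\pre(v,\ell(x)).
\]
Let $SG_1,\ldots,SG_r$ be the step gadgets assigned to $x$, and let $y_1,\ldots,y_c$ be the children of $x$. The \emph{loop gadget} of $x$ is
\[
LG(x):=\bigl[\,z\mid SG_1\mid\cdots\mid SG_r\mid LG(y_1)\,g_{\ell(x)+1}\mid\cdots\mid LG(y_c)\,g_{\ell(x)+1}\,\bigr]^* .
\]
The new letter $z$ does not occur in $t'$ and only keeps the OR nonempty. Finally,
\[
p:=\pre(q_0,1)\;LG(\mathrm{root})\;\suf(q_f).
\]

Each level of $H$ contributes a concatenation, a star and an OR, and step gadgets are concatenations of letters. So $p$ has the stated type. Every transition and every node is used once, and $|U|\le d^2k$. This gives the size and time bounds. Correctness follows from Lemmas~\ref{complete} and~\ref{sound}.
\end{proof}

\begin{lemma}\label{complete}
If $A'$ accepts $\hat t$, then $p$ generates $t'$.
\end{lemma}

\begin{proof}
Let $q_0=v_0,v_1,\ldots,v_{n'}=q_f$ be an accepting run. Let $x_i$ be the node to which its $i$-th transition is assigned, and let $x_0$ be the root. We derive $t'$ from left to right with the following invariant. After $i$ transitions, the open loop gadgets are those of the ancestors of $x_i$, and we stand at $\langle v_i,\ell(x_i)\rangle$ in copy $i$. The prefix $\pre(q_0,1)$ establishes this for $i=0$.

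Let $o$ be the owner of $v_i$. It is an ancestor of $x_i$. Close the loop gadgets below $o$, innermost first. This requires the letters $g_{\ell(x_i)},\ldots,g_{\ell(o)+1}$, which are exactly the next letters of the text. We now stand at $\langle v_i,\ell(v_i)\rangle$.

If $i<n'$, then $o$ is also an ancestor of $x_{i+1}$. Open the loop gadgets down to $x_{i+1}$, which consumes no text, and use $SG(v_i,\hat t_{i+1},v_{i+1})$. This restores the invariant. If $i=n'$, then $o$ is the root and the remaining text is $\suf(q_f)$.
\end{proof}

\begin{lemma}\label{sound}
If $p$ generates $t'$, then $A'$ accepts $\hat t$.
\end{lemma}

\begin{proof}
Say that a position of $t'$ \emph{shows} $(v,i)$ if it is $\langle v,\ell\rangle$ in copy $i$, for some $\ell$. We prove the following claim by induction from the leaves of $H$ upwards.

\emph{Let $v\in C(x)$. If a match of $LG(x)$ starts at a position showing $(v,i)$, then it ends at a position showing some $(w,i')$, where $w\in C(x)$ and $A'$ has a run from $v$ to $w$ on $\hat t_{i+1}\cdots\hat t_{i'}$.}

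Runs can be concatenated, so it suffices to consider one iteration of the star. The alternative $z$ never matches.

\smallskip\noindent\textbf{Case 1: the iteration uses $SG(u,a,w)$.}
The string $\suf(u)$ consists of ruler letters, and $a$ is not a ruler letter. Hence $\suf(u)$ is exactly the remainder of copy $i$, and $a=\hat t_{i+1}$. It follows that $u$ and $v$ have the same cell, and so the same name. Both lie in $C(x)$, so $u=v$. The gadget ends at a position showing $(w,i+1)$. Here $w\in C(x)$, and $(v,\hat t_{i+1},w)$ is a transition.

\smallskip\noindent\textbf{Case 2: the iteration uses $LG(y)\,g_{\ell(y)}$ for a child $y$.}
Since $v\in C(y)$, the induction hypothesis applies. The match of $LG(y)$ ends at a position showing $(w,i')$, with $w\in C(y)$ and a run from $v$ to $w$. The next letter belongs to the cell of $w$ and equals $g_{\ell(y)}$. Therefore $\ell(w)<\ell(y)$, which means $w\in C(x)$. The position after this guard still shows $(w,i')$.

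\smallskip
This proves the claim. In a derivation of $t'$ from $p$, the root gadget starts at $\langle q_0,1\rangle$ in copy $0$ and ends at $\langle q_f,1\rangle$ in copy $n'$. The claim gives a run on $\hat t$ from $q_0$ to a state of $C(\mathrm{root})$ with the same name as $q_f$. That state is $q_f$.
\end{proof}

\subsection{Automata with tests}

In an \emph{automaton with tests}, letters are $b$-bit strings. A transition is labelled by $\varepsilon$ or by a Boolean formula over $\wedge,\vee,\neg$. In the latter case it may read any letter that satisfies the formula.

\begin{lemma}\label{tests}
Consider an automaton with tests that has size $m$, treewidth $\tau$ and formulas with at most $s$ leaves. Its acceptance problem on a text of length $n$ reduces to that of an ordinary automaton of size $O(ms^2b)$ and treewidth $\tau+O(s^2b)$ on a text of length $nsb$. The reduction takes $N\,\poly(s,b)$ time.
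\end{lemma}

\begin{proof}
Replace every text letter by $s$ copies of its bits. Push negations down to the leaves. Left-to-right short-circuit evaluation inspects the leaves of a formula in increasing order. The current leaf and its value determine either the next leaf or the verdict.

Replace each test by a deterministic gadget that reads exactly $sb$ bits and inspects leaf $r$, if needed, during copy $r$. The gadget stores the number of bits read and the next leaf or verdict, so it has $O(s^2b)$ states. It is connected only to the two endpoints of the transition. One additional bag per gadget therefore gives the required tree decomposition.
\end{proof}

\subsection{Hardness from the Fr\'echet distance}\label{s:fr}

A coupling may pair one point $y_j$ with many points $x_i$, while we can afford only a few copies of $y_j$ in the text. We therefore test whole intervals at once.

\begin{theorem}\label{frechet}
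Given two point sequences and an $O(\log N)$-bit integer $D$, we can construct in $\tO(N)$ time a plain expression and a text such that the expression generates the text if and only if the discrete Fr\'echet distance is at most $\sqrt D$.
\end{theorem}

\begin{proof}
Say that a point $y$ \emph{covers} the interval $(a,b]$ if $\|x_i-y\|^2\le D$ for all $a<i\le b$. In a coupling, the indices paired with $y_j$ form an interval. Hence the distance is at most $\sqrt D$ exactly when there are nonempty intervals $(a_j,b_j]\subseteq(0,m]$ such that
\begin{equation}\label{couple}
a_1=0,\qquad b_n=m,\qquad a_{j+1}\in\{b_j-1,b_j\},\qquad y_j\text{ covers }(a_j,b_j].
\end{equation}

For every dyadic interval $(a,b]\subseteq(0,m]$, compute the farthest-point Voronoi diagram of $x_{a+1},\ldots,x_b$. It has convex cells and complexity $O(b-a)$, and it takes $\tO(b-a)$ time to build~\cite{SH}. Cut each cell by vertical lines through its vertices. This gives $O(b-a)$ closed, possibly unbounded trapezoids.

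A point $y$ covers $(a,b]$ if and only if it lies in one of these trapezoids and is within distance $\sqrt D$ of that trapezoid's site. For one trapezoid this is a conjunction of $O(1)$ inequalities of degree at most two, with $O(\log N)$-bit integer coefficients. Addition, multiplication and comparison have uniform logarithmic-depth circuits. So this \emph{trapezoid test} has a formula of size $\poly(\log N)$.

The letters of our automaton are points and a separator, distinguished by a flag bit. Its states are $0,\ldots,m$ and $1',\ldots,m'$. The initial state is $0$ and the accepting state is $m$. It has the following transitions:
\begin{itemize}
\item $a\to b'$ and (if $a>0$) $a'\to b'$, once for each trapezoid test of each dyadic interval $(a,b]$;
\item a loop at every $b'$ that reads any point;
\item $b'\to b$ and $b'\to b-1$, which read the separator.
\end{itemize}
For $j=1,\ldots,n$, the text contains $2\lceil\log_2m\rceil+1$ copies of $y_j$ followed by the separator.

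Every subinterval of $(0,m]$ splits into at most that many dyadic intervals. So the copies of $y_j$ can lead from $a$ to $b'$ exactly when $a<b$ and $y_j$ covers $(a,b]$. Accepting runs thus exist exactly when~\eqref{couple} has a solution.

The automaton has size $O(m\log m)$. To bound its treewidth, round $m$ up to a power of two. Give each dyadic interval of length at least two a bag containing its endpoints, its midpoint and their primed copies. Arranged as the binary tree of intervals, these bags form a decomposition of width at most $5$. Now apply Lemma~\ref{tests}, and then Theorem~\ref{tw} with $d=\lceil\log_2N\rceil$.
\end{proof}

\section{Reductions for expressions with lookaheads}

\subsection{Hardness for constant width}\label{s:ca}

\begin{theorem}\label{ca}
Fix a cellular automaton. Given $c^0\in\Gamma^{2T+1}$ with $T\ge1$, we can construct in $O(T)$ time an expression $p$ with lookaheads and a text $t$ such that $p$ matches $t$ if and only if $c^T_1\in F$. The width of $p$ and the size of the alphabet are constant.
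\end{theorem}

\begin{proof}
A \emph{port} is a pair $(\rho,r)$ with $\rho=(\rho_1,\rho_2,\rho_3)\in\Gamma^3$ and $r\in[4]$. If $r\le3$, we call it a \emph{query port} and put $\val(\rho,r):=\rho_r$. Treat the ports as new letters. The ruler $U$ lists each port once, starting with one that is not a query port. For a port $\pi$, write $U=\pre(\pi)\,\suf(\pi)$, where $\suf(\pi)$ begins with $\pi$.

Choose $c^0_i\in\Gamma$ arbitrarily for $i\le0$, and put
\[
t:=\bigodot_{i=1-T}^{2T+1}\bigl(U\,c^0_i\bigr).
\]
We call $U\,c^0_i$ \emph{frame} $i$. Let $\langle\pi,i\rangle$ be the position just before $\pi$ in this frame. The expression
\[
\hop(\pi,\pi'):=\suf(\pi)\,[\Gamma]\,\pre(\pi')
\]
can start only at a position $\langle\pi,i\rangle$. If frame $i+1$ exists, it leads from there to $\langle\pi',i+1\rangle$.

We use four gadgets of constant size:
\begin{itemize}
\item $E_0$ is the OR of $\suf(\pi)\,\val(\pi)$ over all query ports $\pi$;
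\item $\mathit{Start}$ is the OR of $\hop(\pi,(\rho,1))$ over all query ports $\pi$ and all $\rho$ with $f(\rho)=\val(\pi)$;
\item $\mathit{Move}$ is the OR of $\hop((\rho,r),(\rho,r+1))$ over all $\rho$ and all $r\le3$;
\item $\mathit{Stop}$ is the OR of all letters $(\rho,4)$.
\end{itemize}
For $0\le s<T$, define
\[
E_{s+1}:=\mathit{Start}\;\bigl[\,\look{E_s}\;\mathit{Move}\,\bigr]^*\;\mathit{Stop}.
\]
Let $\mathit{Init}$ be the OR of $\pre(\pi)$ over the query ports with $\val(\pi)\in F$, and let $\Sigma$ be the whole alphabet. The pattern is
\[
p:=\mathit{Init}\;\look{E_T}\;[\Sigma]^* .
\]

Since $E_{s+1}$ contains $E_s$ only once, $p$ has size $O(T)$ and constant width. It matches $t$ exactly when a match of $E_T$ starts at $\langle\pi,1-T\rangle$ for some query port with $\val(\pi)\in F$. By Lemma~\ref{rows}, this happens exactly when $c^T_1\in F$.
\end{proof}

\begin{lemma}\label{rows}
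Let $0\le s\le T$, let $1-s\le i\le 2T+1-3s$, and let $\pi$ be a query port. A match of $E_s$ starts at $\langle\pi,i\rangle$ if and only if $c^s_{i+s}=\val(\pi)$.
\end{lemma}

\begin{proof}
For $s=0$, the only alternative of $E_0$ that can start at $\langle\pi,i\rangle$ is $\suf(\pi)\,\val(\pi)$. It matches exactly when $c^0_i=\val(\pi)$.

Assume the statement for $s$, and let $i$ be in the range for $s+1$. Then $i+1$, $i+2$ and $i+3$ are in the range for $s$. From $\langle\pi,i\rangle$, the gadget $\mathit{Start}$ chooses any $\rho$ with $f(\rho)=\val(\pi)$ and moves to $\langle(\rho,1),i+1\rangle$. Each iteration of the star keeps $\rho$ and increases both $r$ and the frame number by one. The gadget $\mathit{Stop}$ needs $r=4$, and $\mathit{Move}$ cannot start when $r=4$. So a match has exactly three iterations and ends in frame $i+4$.

This frame exists except when $s=0$ and $i=2T-2$. To cover that case, we append to $t$ one more frame, numbered $2T+2$, with an arbitrary letter of $\Gamma$. This affects nothing else in the construction.

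The three lookaheads are evaluated at $\langle(\rho,r),i+r\rangle$ for $r=1,2,3$. By induction, they all succeed exactly when $\rho=(c^s_{i+s+1},c^s_{i+s+2},c^s_{i+s+3})$. Hence a match exists exactly when $\val(\pi)$ is the value of $f$ on this triple, which is $c^{s+1}_{i+s+1}$.
\end{proof}

\subsection{From grid programs to cellular automata}\label{s:grid}

\begin{theorem}\label{grid}
For every grid program there is a cellular automaton such that an instance with cell time $\sigma$ reduces, in $N\,\poly(\sigma)$ time, to a prediction instance with $T=N\,\poly(\sigma)$.
\end{theorem}

\begin{proof}
Divide a two-way infinite tape into blocks of $L=\Theta(\sigma)$ cells, with marked boundaries. Each block holds at most one row string and one column string. Initially $h_{i,0}$ is in block $-2i$ and $v_{0,j}$ is in block $2j$.

In one \emph{round}, every block takes the row string of its left neighbour and the column string of its right neighbour. If it receives both, it applies $M$ to them. After $r$ rounds, row $i$ is in block $r-2i$ and column $j$ is in block $2j-r$. So they meet in round $i+j$. Each row meets the columns in order, and each column meets the rows in order. By induction, this meeting produces $(h_{i,j},v_{i,j})$. After $N$ rounds, $h_{n,m}$ is in block $m-n$.

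A fixed one-tape Turing machine can update a block in $\poly(\sigma)$ steps, working within that block and its two neighbours. Make it oblivious in the usual way. It sweeps over the three blocks a number of times that depends only on $L$, simulates one step per sweep, and counts the sweeps on a work track. It overwrites the old contents of its own block only in the last sweep. It then returns to its starting cell and state. Let $R=\poly(\sigma)$ be its exact running time, which we find by simulating it once.

Place one such head in every block. Three heads visit each block, and we give them separate work tracks. The heads move in lockstep and stay $L$ cells apart. Together they form a cellular automaton whose state set and rule do not depend on the instance, and it performs one round every $R$ steps. After $T=NR$ steps, the answer is stored in the first cell of block $m-n$. Let $c^0$ consist of the $2T+1$ initial cells centred there, and let $F$ be the set of states whose row track holds a $1$.
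\end{proof}

\subsection{From lookaheads to a grid program}\label{s:back}

\begin{theorem}\label{back}
There is a grid program to which membership for expressions of width $w$ reduces in $N\,\poly(w,\log N)$ time, with $O(N)$ rows and columns and cell time $\poly(w,\log N)$.
\end{theorem}

\begin{proof}
The lookahead bodies form a tree under nesting, with $p$ at the root. The rows correspond to its nodes in postorder, where a child with the most descendants is always visited first. The columns correspond to the text positions $n,n-1,\ldots,0$, in this order.

A column string holds the letter following its position (or an end marker) and a stack of bits, initially empty. A row string holds the Thompson automaton of its expression, with inner lookaheads as conditional $\varepsilon$-transitions. It also holds a set $S$, initially empty. This is the set of states from which a match can be completed at the position processed last.

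When a row meets a column, the program does the following.
\begin{enumerate}
\item It pops one bit for each child of the row. These bits say which conditional transitions are enabled at this position.
\item It replaces $S$ by the set of states that have a transition into $S$ on the column's letter.
\item It adds the accepting state to $S$. For the root it does so only at position $n$.
\item It closes $S$ backwards under the enabled $\varepsilon$-transitions.
\item It pushes a bit saying whether the initial state is in $S$, and also stores this bit at the front of the row string.
\end{enumerate}
By induction on rows and columns, $S$ and the pushed bits have the stated meaning. The last bit computed is the answer.

A proper ancestor of the current row has bits waiting on the stack only if the row lies below a child other than the first. Such a child's subtree is at most half as large as its parent's, so there are $O(\log m)$ such ancestors. Every node has at most $w$ children. Hence the stack has $O(w\log m)$ bits, and the bound on the cell time follows.
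\end{proof}

\section{Algorithms from the reductions}

\begin{proof}[Proof of Theorem~\ref{plain}]
Pattern matching and membership have the same exponent by the first simplifying assumption. Thompson's construction reduces membership to automata of constant treewidth. Conversely, given an automaton of treewidth $\tau$, compute a decomposition of width $O(\tau^2)$. Theorem~\ref{tw} with $d=\lceil\log_2m\rceil$ then yields a membership instance of size $N\,\poly(\tau,\log N)$.

Membership with $k$ edits contains membership as the case $k=0$. For the other direction, take copies $0,\ldots,k$ of Thompson's automaton. From a state in copy $c<k$, allow a move to the same state in copy $c+1$. For every letter transition leaving that state, also allow a move to its target in copy $c+1$. Each new move may read any letter or nothing. A run from $q_0$ in copy $0$ to $q_f$ in copy $k$ exists exactly when the text is within $k$ edits of a word generated by $p$. This automaton with tests has size $O((k+1)m)$ and treewidth $O(k+1)$, so Lemma~\ref{tests} completes part~1.

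For part~2, apply Theorem~\ref{tw} with fixed $d$ to Thompson's automaton. The new instance has size $\tO(N^{1+1/d})$. If the type has exponent $e_d$, we obtain $e_d\le e\le(1+1/d)\,e_d$.

For part~3, the squared distance is an $O(\log N)$-bit integer. We find it by binary search using Theorem~\ref{frechet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{look}]
Theorems~\ref{grid} and~\ref{ca} give the upper bounds. Now compose Theorems~\ref{back}, \ref{grid} and~\ref{ca}, and encode the letters in binary. The chain starts from expressions of arbitrary width. It passes through one grid program and one cellular automaton, and ends with binary expressions of constant width. No step decreases the exponent, and the last problem is a special case of the first. So all four exponents are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cons}]
Each problem in part~1 has a textbook recurrence on sequences $x$ and $y$. Its entry $D[i,j]$ consists of $O(1)$ numbers with $O(\log N)$ bits, computed from $x_i$, $y_j$, $D[i,j-1]$, $D[i-1,j]$ and $D[i-1,j-1]$. Put
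\[
h_{i,j}=(x_i,\;D[i,j]),\qquad v_{i,j}=(y_j,\;D[i,j],\;D[i,j-1]).
\]
This is a grid program with cell time $\poly(\log N)$. To extract a chosen bit of the answer, include its index in the row strings and let $M$ copy that bit to the front. Apply Theorems~\ref{grid} and~\ref{ca} once for each bit.

For part~2, let the rows range over the assignments to the first half of the inputs, and the columns over those to the second half. Every string also holds the circuit and a flag, initially $0$. A cell evaluates the circuit and sets both flags to the OR of the result and the two incoming flags. The final flag says whether the circuit is satisfiable. Here $N=O(2^{\nu/2})$ and $\sigma=\poly(s,\nu)$, so we obtain a membership instance of size $2^{\nu/2}\,\poly(s,\nu)$. This gives the stated time.

With an $N^2/\log^{\omega(1)}N$ algorithm, the same reduction decides satisfiability of circuits of any fixed polynomial size in $2^\nu/\nu^{\omega(1)}$ time. Williams~\cite{Wil} showed that a deterministic algorithm with this running time implies $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$. This last consequence, unlike the others, requires the matching algorithm to be deterministic.
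\end{proof}

\end{document}
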